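\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp stability for exit times and heat kernels]{Sharp stability for exit times and heat kernels of Brownian motion and stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among open sets of given volume, the ball maximizes the survival probability, the heat content and the heat trace of the isotropic $\alpha$-stable process, $0<\alpha\le2$. We prove that at every fixed time the deficit in each of these inequalities controls the square of the Fraenkel asymmetry. The exponent $2$ is optimal in dimensions $n\ge2$. We deduce quadratic stability for all $L^p$ norms of all moments of the lifetime. This sharpens results of D.~Kim and answers several of his questions. The proof estimates the gain from a single polarization and uses no earlier stability theorem.
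\end{abstract}
\maketitle

\section{Introduction}

Let $n\ge1$ and $0<\alpha\le2$, and let $X$ be the L\'evy process in $\R^n$ with generator $-(-\Delta)^{\alpha/2}$. For an open set $D$ of finite measure put $\tau_D=\inf\{t\ge0:X_t\notin D\}$. Let $P_t^Dg(x)=\E^x[g(X_t);\,t<\tau_D]$, with kernel $p_t^D$, and set
\[
Z_D(t)=\operatorname{Tr}P^D_t,\qquad u_{D,q}(x)=\E^x[\tau_D^q],\qquad u_D=u_{D,1},\qquad T(D)=\int u_D .
\]
We write $B_r$ for the open ball of radius $r$ about $0$, $B=B_1$, and $*$ for symmetric decreasing rearrangement. By scaling we assume $|D|=|B|$. The Fraenkel asymmetry is $A(D)=\min_z|D\triangle(z+B)|/|B|$. The following inequalities are classical \cite{Lu,BLL,BM}:
\begin{equation}\label{classical}
\P^x(\tau_D>t)\le\P^0(\tau_B>t),\qquad \ip f{P_t^Dg}\le\ip{f^*}{P^B_tg^*},\qquad Z_D(t)\le Z_B(t).
\end{equation}

\subsection*{Previous results}
For $\alpha=2$, Kim \cite{Kim} proved
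\begin{equation}\label{kim}
1-\frac{u_D(x)}{u_B(0)}\ge|D|^{-2/n}\Big(|\{u_D>u_D(x)\}|^{2/n}+c_n\,(u_D(x)\wedge t_*)\,A(D)^2\Big),
\end{equation}
where $t_*$ depends on $D$. He also proved $\|u_B\|_p-\|u_D\|_p\ge cA(D)^{2+p}$ for $1\le p<\infty$, with exponent $3$ for $p=\infty$. In \cite[Section 4]{Kim} he asked for the exponent $2$, for the removal of $t_*$, and for extensions to $\alpha<2$. He also asked for any stability estimate for the survival probability or the moments of $\tau_D$, even for Brownian motion.

The best results known to me are the following.
\begin{itemize}
\item For $\alpha=2$, Brasco, De Philippis and Velichkov \cite{BDV} proved quadratic stability for $T$ and for the first eigenvalue $\lambda_1$. Guerra, Machado and Ramos \cite{GMR} made the constants computable.
\item For $\alpha=2$, Acampora, Lamboley and Mazari-Fouquer \cite{ALM} proved a sharp quantitative Talenti inequality. It gives the exponent $2$ for $\|u_D\|_p$, $1\le p\le\infty$. Their reduction to \cite{BDV} uses Talenti's pointwise comparison for the elliptic problem.
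\item For $\alpha<2$, Goldman, Novaga and Ruffini \cite{GNR} proved quadratic stability for $T(D)=\|u_D\|_1$ and for $\lambda_1$, improving \cite{BCV,Kim}.
\item For $\alpha=2$, Kalaj \cite{Ka} proved stability for regularized Dirichlet traces. Their deficit is a time integral of $Z_B-Z_D$, which he bounds below on a suitably chosen time interval using \cite{BLNP,BDV}.
\end{itemize}

\subsection*{New results}
We prove quadratic stability for the inequalities \eqref{classical} themselves, at every time and for every $\alpha$.

\begin{theorem}\label{main}
Let $n\ge1$, $0<\alpha\le2$ and $0<t_0<t_1<\infty$. There is $c=c(n,\alpha,t_0,t_1)>0$ such that for every open $D\subset\R^n$ with $|D|=|B|$ and every $t\in[t_0,t_1]$:
\begin{enumerate}
\item[(a)] $\P^x(\tau_D>t)\le\big(1-c\,|D\triangle(x+B)|^2\big)\,\P^0(\tau_B>t)$ for all $x\in\R^n$;
\item[(b)] $\ip f{P_t^Dg}\le\big(1-cA(D)^2\big)\ip{f^*}{P_t^Bg^*}$ for all nonnegative $f,g\in L^1(D)$;
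\item[(c)] $Z_D(t)\le\big(1-cA(D)^2\big)Z_B(t)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
For $q>0$ there is $c=c(n,\alpha,q)>0$ such that for all such $D$, all $x$ and all $1\le p\le\infty$,
\begin{align}
\|u_{D,q}\|_p&\le\big(1-cA(D)^2\big)\|u_{B,q}\|_p,\label{Lp}\\
u_{D,q}(x)&\le\big(1-c\,|D\triangle(x+B)|^2\big)u_{B,q}(0),\label{pt}\\
1-\frac{u_{D,q}(x)}{u_{B,q}(0)}&\ge c\Big(|\{u_{D,q}>u_{D,q}(x)\}|^{2/n}+A(D)^2\Big).\label{newkim}
\end{align}
\end{corollary}

No boundedness, connectedness or regularity of $D$ is assumed. For $n\ge2$ the exponent $2$ is optimal in (a), (b), (c), and in the corollary for $q=1$ and every $p$ (Section \ref{sharp}).

Inequality \eqref{Lp} was known for $(\alpha,q)=(2,1)$ \cite{ALM} and, when $n\ge2$, for $p=q=1$ \cite{GNR}. To my knowledge its other cases are new, including the expected lifetime for $\alpha<2$ and $p>1$. So are (a) and (b), even for Brownian motion, and (c) at arbitrary times or for $\alpha<2$. Inequality \eqref{newkim} extends \eqref{kim} to all $\alpha$ and $q$ and removes the factor $u_D(x)\wedge t_*$, though it does not keep the explicit coefficient of the first term. Taking $f=g$ to be a first eigenfunction in (b) gives a new proof of the sharp Faber--Krahn inequalities of \cite{BDV,GNR}.

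\subsection*{Method}
Let $\sigma$ be the reflection in a hyperplane. Polarizing $D$ gains at least the mass of the paths that stay in $D\cup\sigma D$, do not cross the hyperplane, and visit both $D\setminus\sigma D$ and $\sigma D\setminus D$ (Section \ref{pol}). For a suitable hyperplane, both sets have volume at least $cA(D)$ on one side (Section \ref{geo}). Applying \eqref{classical} to \emph{subsets} of an almost optimal $D$, we show that the chance of visiting a set is at least proportional to its volume, up to an error of the order of the deficit (Sections \ref{hit} and \ref{almost}). Two visits give $A(D)^2$.

Several ingredients have precedents. Burchard and Schmuckenschl\"ager \cite{BSch} applied polarization to exit times. Reflections are used to control asymmetry in \cite{FMP,BC}. Condition \eqref{sub} is an approximate form of Bucur's notion of shape subsolution \cite{Bu}, and a related iteration is used for truncation in \cite{BDV}. Our use of Dynkin's formula follows \cite{BKK}. Reducing to small asymmetry by a continuous symmetrization is an idea from \cite{Ch,DEFFL}.

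\section{Preliminaries}

Throughout, $t\in[t_0,t_1]$. Positive constants $c,C$ depend only on $n,\alpha,t_0,t_1$ and the parameters named in each statement. Functions are extended by zero. Inequalities between integral operators mean a.e.\ inequalities between kernels. The free transition density is $p_t(x-y)$, so $p_t^U\le p_t(0)$. The letters $U,V$ denote open sets of finite measure.

\subsection{Known facts}\

\textbf{(F1) Rearrangement.} For $f,g\ge0$,
\[
P_t^Ug(x)\le P_t^{U^*}g^*(0),\qquad \ip f{P_t^Ug}\le\ip{f^*}{P_t^{U^*}g^*},\qquad \iint p_t^Up_t^V\le\iint p_t^{U^*}p_t^{V^*}.
\]
These follow by constraining the path only at the times $jt2^{-N}$, applying the Brascamp--Lieb--Luttinger inequality, and letting $N\to\infty$; see \cite{BLL,BM}. Since $\int_{B_r}v^*=\sup_{|E|=|B_r|}\int_Ev$, they imply, for symmetric decreasing $k\ge0$,
\begin{equation}\label{conc}
\ip{(P_t^Df)^*}k\le\ip{P_t^Bf^*}k,\qquad \ip{p_t^D(x,\cdot)^*}k\le P_t^Bk(0).
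\end{equation}
Also $v=P_t^Bk$ is symmetric decreasing, because it is radial and $\int_{B_r}v^*\le\int_{B_r}v$ for all $r$.

\textbf{(F2) Lower bounds.} Let $\phi>0$ be the normalized first eigenfunction of $B$, with eigenvalue $\lambda$. Then $p_s^B(x,y)\ge c\,\phi(x)\phi(y)$ for $s$ in a compact subset of $(0,\infty)$ \cite{Da,CKS}. For $\alpha=2$, $\phi(x)$ is comparable to $1-|x|$.

Let $\mathsf k_s^V$ be the Dirichlet heat kernel of $\Delta$ in $V$. If $V$ is convex, has diameter at most $2$, and $x,y\in V$ are at distance at least $\rho$ from $\partial V$, then $\mathsf k_s^V(x,y)\ge c(\rho)$ for such $s$. To see this, inscribe a box around the segment $[x,y]$.

\textbf{(F3) Dirichlet forms} \cite[Chapters 2 and 4]{FOT}. Let $\cE$ be the quadratic form of $(-\Delta)^{\alpha/2}$ on $H^{\alpha/2}(\R^n)$. For $\alpha<2$, $\cE(v)$ is a multiple of $\iint|v(x)-v(y)|^2|x-y|^{-n-\alpha}$. The form domain $\cF_U$ of $P^U$ is the closure of $C_c^\infty(U)$. It consists of the functions whose quasi-continuous version vanishes quasi-everywhere off $U$.

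The function $u_U\in\cF_U$ is quasi-continuous on $\R^n$, and continuous and positive in $U$. Moreover
\[
\cE(u_U,v)=\int v\quad(v\in\cF_U),\qquad T(U)=\max_{v\in\cF_U}\Big(2\int v-\cE(v)\Big).
\]
Nash's inequality gives
\begin{equation}\label{nash}
\|v\|_1^2\le C\,|\{v\ne0\}|^{1+\alpha/n}\,\cE(v).
\end{equation}

We also need an elementary estimate. For $V\subset U$,
\begin{equation}\label{content}
\iint(p_t^U-p_t^V)\le\frac2t\big(T(U)-T(V)\big).
\end{equation}
Indeed, call the left side $m(t)$. The identity
\[
P^U_{r+s}-P^V_{r+s}=P_r^U(P_s^U-P_s^V)+(P_r^U-P_r^V)P_s^V
\]
shows that $m(t)\le m(r)+m(t-r)$. Integrate over $r\in(0,t)$ and use $\int_0^\infty m=T(U)-T(V)$.

\subsection{Half-spaces}
Let $H=H(e,d)=\{x:x\cdot e<d\}$ with $|e|=1$, and let $\sigma$ be the reflection in $\partial H$. For $\eta>0$ put $H_\eta=\{x\in H:\dist(x,\partial H)\ge\eta\}$ and
\[
E_1=(D\setminus\sigma D)\cap H,\qquad E_2=(\sigma D\setminus D)\cap H,\qquad a_i=|E_i\cap H_\eta|,\qquad \gamma=|D\setminus B|=|B\setminus D|.
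\]
If $d\ge0$, that is, $0\in\overline H$, then $\sigma B\cap H\subset B\cap H$. If moreover $d\le\frac12$ and $\eta\le\frac14$, then
\begin{equation}\label{elem}
|E_2|\le2\gamma,\qquad |E_1|\le Cd+2\gamma,\qquad a_1\ge cd-2\gamma
\end{equation}
with dimensional constants. For the last bound, note that $\sigma B=B+2de$. Hence each line parallel to $e$ within distance $\frac12$ of $0$ meets $B\setminus\sigma B$ in a segment of length $2d$ contained in $H_{1/4}$.

Write $X_s=W_{S_s}$, where $W$ is Brownian motion with generator $\Delta$ and $S$ is an independent $\alpha/2$-stable subordinator ($S_s=s$ if $\alpha=2$). Define
\[
\zeta=\inf\{s:W\text{ meets }\partial H\text{ during }[0,S_s]\},\qquad Q_s^Ug(x)=\E^x[g(X_s);\,s<\tau_U\wedge\zeta]\quad(x\in H).
\]
Here $\zeta$ is a stopping time of the filtration generated by $(S_r)_{r\le s}$ and $W_{\cdot\wedge S_s}$, for which $X$ is a L\'evy process. The kernel $q_s^U$ of $Q_s^U$ is symmetric, and
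\begin{equation}\label{qlow}
\E\,\mathsf k^{U\cap H}_{S_s}\le q_s^U\le p_s^U .
\end{equation}

The process $X$ killed at $\zeta$ is the subordinate of Brownian motion killed on $\partial H$. By the reflection principle, its generator acts on the form core $C_c^\infty(H)$ by $v\mapsto-(-\Delta)^{\alpha/2}(v-v\circ\sigma)$. Its Dirichlet form $\cE^H$ satisfies
\begin{equation}\label{forms}
\cE^H(v,w)=\cE(v,w)-\cE(v\circ\sigma,w),\qquad \cE(v)\le\cE^H(v)\le2\cE(v).
\end{equation}
The upper bound is Cauchy--Schwarz. The lower bound (cf.\ \cite{MN}) is an equality for $\alpha=2$. For $\alpha<2$ we have
\[
\cE(v)=c_\alpha\int_0^\infty z^{\alpha/2-1}\big(\|v\|_2^2-z\ip v{(z-\Delta)^{-1}v}\big)\,dz.
\]
The same formula with the Dirichlet Laplacian of $H$ gives $\cE^H$, and the Dirichlet resolvent has the smaller quadratic form.

Consequently the form domain of $Q^U$ is $\cF_{U\cap H}$. For $E\subset H$ of finite measure, $h=\int_0^{s_0}Q_s^U\one_E\,ds$ belongs to $\cF_{U\cap H}$, and
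\begin{equation}\label{heq}
\cE^H(h,v)=\ip{\one_E-Q^U_{s_0}\one_E}v\qquad(v\in\cF_{U\cap H}).
\end{equation}

\section{The gain from one polarization}\label{pol}

The polarization of $D$ is the open set $D^H=(D\cap\sigma D)\cup((D\cup\sigma D)\cap H)$, which has the same measure as $D$. The function $f^H$ equals $\max(f,f\circ\sigma)$ on $H$ and $\min(f,f\circ\sigma)$ elsewhere, so $(f^H)^*=f^*$.

A \emph{configuration} at time $t$ consists of an open set $D$ with $|D|=|B|$ and kernels $\Phi,\Phi^\sharp$ of one of two types:
\begin{enumerate}
\item[(I)] $\Phi=f\otimes g$ and $\Phi^\sharp=f^*\otimes g^*$, where $0\le f,g\le\one_D$;
\item[(II)] $\Phi=p_t^D/p_t(0)$ and $\Phi^\sharp=p_t^B/p_t(0)$.
\end{enumerate}
Both kernels take values in $[0,1]$. Put $F(U)=\iint\Phi\,p_t^U$ and $F^\sharp(U)=\iint\Phi^\sharp p_t^U$. By (F1),
\begin{equation}\label{FU}
F(U)\le F^\sharp(U^*)\quad\text{for every }U.
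\end{equation}
We call $F(D)$ the \emph{value} and $\delta=F^\sharp(B)-F(D)\ge0$ the \emph{deficit}. The polarized configuration is the one of the same type built from $D^H$ (and $f^H,g^H$). It has the same $\Phi^\sharp$.

Write $x^+=x$, $x^-=\sigma x$ and $\overline\Phi(x,y)=\sum_{i,j=\pm}\Phi(x^i,y^j)$. Let $\Gamma$ be the kernel on $H\times H$ of
\[
g\mapsto\E^x\big[g(X_t);\ \tau_D\vee\tau_{\sigma D}\le t<\tau_{D\cup\sigma D}\wedge\zeta\big].
\]

\begin{lemma}\label{gain}
Polarization increases the value by at least $\frac14\iint_{H\times H}\overline\Phi\,\Gamma$. In particular, $\delta$ is at least this quantity. Moreover, for $x\in H$ and every $t>0$,
\begin{equation}\label{gainpt}
\P^x(\tau_{D^H}>t)-\P^{\sigma x}(\tau_D>t)\ge\P^x(\tau_{\sigma D}\le t<\tau_{D\cup\sigma D}\wedge\zeta).
\end{equation}
\end{lemma}

\begin{proof}
Start $W$ at $x^i$, with $x\in H$, and let $\widehat W\in\{W,\sigma W\}$ be the path folded into $\overline H$. Its law does not depend on $i$. Consider the maximal time intervals $I$ on which $\widehat W\notin\partial H$. Given $\widehat W$ and $S$, the side of $\partial H$ on which $W$ lies is $i$ on the first interval $I_0$. On the other intervals the sides are independent fair signs \cite[Chapter XII]{RY}. Almost surely $S_t$ lies in some interval $J$, and $J=I_0$ exactly when $t<\zeta$.

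Let $C_I=\{\widehat W_{S_s}:s\le t,\ S_s\in I\}$, and put $v_I^+=\one\{C_I\subset D\}$ and $v_I^-=\one\{C_I\subset\sigma D\}$. Let $v_0$ be the indicator that all points $\widehat W_{S_s}\in\partial H$ with $s\le t$ lie in $D$. Replacing $D$ by $D^H$ leaves $v_0$ unchanged, and replaces
\[
v_I^+\ \text{ by }\ \one\{C_I\subset D\cup\sigma D\}\ge\max(v_I^+,v_I^-),\qquad v_I^-\ \text{ by }\ \min(v_I^+,v_I^-).
\]
Thus the new value of $v_I^+\pm v_I^-$ is at least the absolute value of the old one.

The conditional probability of $\{\tau_D>t\}$ is $v_0v^i_{I_0}\prod_{I\ne I_0}\frac12(v_I^++v_I^-)$. No factor decreases when $(D,i=-)$ is replaced by $(D^H,i=+)$. On the event in \eqref{gainpt} the product changes from $0$ to $1$. This proves \eqref{gainpt}.

For $k,l\in\{0,1\}$ and $x,y\in H$, put $\omega^D_{kl}(x,y)=\sum_{i,j=\pm1}i^kj^lp_t^D(x^i,y^j)$. Then $\int_H\omega_{kl}^D(x,y)\psi(y)\,dy=\E^x[\xi_{kl}\,\psi(\widehat W_{S_t})]$ for bounded $\psi$, where
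\[
\xi_{kl}=\begin{cases}
v_{I_0}^++(-1)^{k+l}v_{I_0}^-,&J=I_0,\\[2pt]
\frac{v_0}2\big(v_{I_0}^++(-1)^kv_{I_0}^-\big)\big(v_J^++(-1)^lv_J^-\big)\prod_{I\ne I_0,J}\frac{v_I^++v_I^-}2,&J\ne I_0.
\end{cases}
\]
On the event defining $\Gamma$, polarization changes $\xi_{00}$ from $0$ to $1$. Therefore
\[
|\omega_{kl}^D|\le\omega_{kl}^{D^H},\qquad \omega_{00}^{D^H}\ge\omega_{00}^D+\Gamma .
\]

In type (I), $F(D)=\sum_{k,l}\iint_{H\times H}f_k(x)\,\omega^D_{kl}(x,y)\,g_l(y)$, where $f_k=\frac12(f+(-1)^kf\circ\sigma)$ and likewise for $g$. Polarization replaces $f_k,g_l$ by $|f_k|,|g_l|$ on $H$. Since $f_0\otimes g_0=\overline\Phi/4$, the claim follows.

In type (II), $p_t(0)F(D)=\frac14\sum_{k,l}\iint_{H\times H}(\omega^D_{kl})^2$ and $\omega_{00}^D=p_t(0)\overline\Phi$. So the gain is at least $\frac12\iint\overline\Phi\,\Gamma$.
\end{proof}

\section{Choosing the hyperplane}\label{geo}

In this section all constants depend only on $n$.

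\begin{lemma}\label{plane}
There is $\eta\in(0,\frac14]$ with the following property. Suppose $|D|=|B|$ and $A(D)>0$ is small enough. Then, after a translation of $D$, we have $\gamma\le CA(D)$, and some half-space $H$ with $0\in\overline H$ satisfies $a_1,a_2\ge c\gamma$.
\end{lemma}

\begin{proof}
\emph{Step 1: centering.} Let $\Psi(x)=\sqrt{1+|x|^2}$ and $J_D(z)=\int_D(\Psi(z-x)-\Psi(x))\,dx$. The function $J_D$ is smooth, convex and coercive. Translate $D$ so that $\nabla J_D(0)=0$. If $z+B$ is optimal for $A(D)$, then $|\nabla\Psi|\le1$ gives
\[
c\min(|z|,1)\le|\nabla J_B(-z)|=|\nabla J_{z+B}(0)-\nabla J_D(0)|\le|B|A(D).
\]
The first inequality holds because $J_B$ is radial with positive definite Hessian. Hence $|z|\le CA(D)$ and $\gamma\le CA(D)$.

For $H=H(e,d)$ with $d\ge0$, let $w(x)=(d-x\cdot e)/\Psi(x-de)$ and $w_i=\int_{E_i}w$. The function $w$ is odd under $\sigma$, and $0<w\le\min(1,\dist(\cdot,\partial H))$ on $H$. By convexity,
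\[
w_1-w_2=\int_Dw=e\cdot\nabla J_D(de)\ge0 .
\]
It suffices to find $H$ with
\begin{equation}\label{goal}
0\le d\le\tfrac14,\qquad w_2\ge c\gamma .
\end{equation}
Indeed, \eqref{elem} gives $|E_i|\le C(a_i+\gamma)$. Hence $c\gamma\le w_i\le a_i+\eta|E_i|\le Ca_i+C\eta\gamma$, and we take $\eta$ small.

\emph{Step 2: random hyperplanes.} We have
\[
w_2=\int_{\{y\in H\setminus D:\ \sigma y\in D\}}w=\int_{\{x\in D\setminus H:\ \sigma x\notin D\}}|w| .
\]
Choose $e$ uniformly on the sphere and, independently, $d$ uniformly in $(0,\ell)$. For fixed $x$, polar coordinates about $x$ show that $\sigma x$ has density
\begin{equation}\label{dens}
y\mapsto\frac{|x-y|^{1-n}}{2n|B|\,\ell}\ \one\Big\{\frac{||x|^2-|y|^2|}{2|x-y|}<\ell\Big\}.
\end{equation}
Put $\ell_0=L\gamma$, where $L$ is a large dimensional constant and $\gamma$ is so small that $\ell_0\le\frac14$. For $\ell\ge\ell_0$ and every $x$, \eqref{dens} gives
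\begin{equation}\label{rare}
\operatorname{Prob}\big(\dist(x,\partial H)\ge\tfrac18,\ \sigma x\in D\triangle B\big)\le C/L .
\end{equation}
We also use $\big||\sigma x|-|x|\big|\le2d$. There are four cases.

\emph{Case 1: $|D\setminus B_{1+2\ell_0}|\ge\gamma/2$.} Take $\ell=\ell_0$. For $x$ in this set, the event $x\cdot e\ge|x|/2$ has a dimensional probability $c_0>0$. On it we have $x\notin H$, $\dist(x,\partial H)\ge|x|/4$, $|w(x)|\ge c$ and $\sigma x\notin B$. For large $L$, \eqref{rare} shows that with probability at least $c_0/2$ we have in addition $\sigma x\notin D$. So the mean of $w_2$ is at least $c\gamma$.

\emph{Case 2: $|B_{1-2\ell_0}\setminus(D\cup B_{1/2})|\ge\gamma/4$.} Take $\ell=\ell_0$. For $y$ in this set use the event $y\cdot e\le-|y|/2$. On it $y\in H_{1/8}$, $w(y)\ge c$ and $\sigma y\in B$. Again \eqref{rare} shows that the mean of $w_2$ is at least $c\gamma$.

\emph{Case 3: $|B_{1/2}\setminus D|\ge\gamma/4$.} Argue as in Case 2, with $\ell=\frac14$ and the event $\{y\cdot e\le0,\ d\ge\frac18\}$. We now fix $L$.

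\emph{Case 4: none of the above.} Then both sets
\[
N_+=(D\setminus B)\cap B_{1+2\ell_0},\qquad N_-=(B\setminus D)\setminus B_{1-2\ell_0}
\]
have measure at least $\gamma/2$. Suppose that for some dimensional $r>0$,
\begin{equation}\label{pairs}
|\{(x,y)\in N_+\times N_-:|x-y|\ge r\}|\ge c\gamma^2 .
\end{equation}
Take $\ell=4\ell_0/r$, which is at most $\frac14$ for small $\gamma$. These pairs satisfy $0<|x|^2-|y|^2<8\ell_0$, so the density \eqref{dens} is at least $c/\ell$ on them. If $y=\sigma x$ for such a pair, then $y\in H$ and $w(y)\ge c$. The mean of $w_2$ is therefore at least $c\gamma^2/\ell\ge c\gamma$.

If $n\ge2$, a ball of radius $r$ meets $B\setminus B_{1-2\ell_0}$ in measure at most $CL\gamma r^{n-1}$. This is at most $\gamma/4$ for small $r$, which proves \eqref{pairs}.

If $n=1$, assume by symmetry that $|N_-\cap(0,\infty)|\ge\gamma/4$. If $|N_+\cap(-\infty,0)|\ge\gamma/8$, then \eqref{pairs} holds with $r=1$. Otherwise take $H=(-\infty,0)$. Then $E_2$ contains $((-N_+)\setminus N_+)\cap H$, a set of measure at least $\gamma/4$ on which $w\ge2^{-1/2}$. So \eqref{goal} holds in every case.
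\end{proof}

\section{A hitting estimate}\label{hit}

\begin{lemma}\label{hitting}
Let $\Lambda,\eta>0$. There are $\eps_*,C>0$ with the following property. Let $D$ be open, $|D|=|B|$, $0\le\delta\le\eps_*$, and suppose that
\begin{equation}\label{sub}
|D\setminus U|\le\Lambda\big(T(D)-T(U)+\delta\big)\quad\text{for all open }U\subset D.
\end{equation}
Let $H$ be a half-space, and let $G\subset H$ have finite measure, with $|(D\cap H)\setminus G|\le\eps_*$. Then for every open $V\subset D$,
\[
|(D\setminus V)\cap H_\eta|\le C\delta+C\int_0^{t/5}\ip{\one_G}{(Q_s^D-Q_s^V)\one_G}\,ds .
\]
\end{lemma}

\begin{proof}
Put $s_0=t/10$, $u=u_D$ and $M=u_B(0)\ge\sup u$. Define
\[
h=\int_0^{s_0}Q_s^D\one_G\,ds,\qquad h_1=\int_0^{s_0}Q_s^D\one_{(D\cap H)\setminus G}\,ds,\qquad h_2=\int_0^{s_0}Q_s^V\one_G\,ds .
\]

\emph{Step 1.} We claim that
\begin{equation}\label{cap}
|\{\psi>u\}|\le\Lambda(\cE(\psi)+\delta)\qquad\text{for }0\le\psi\in\cF_D .
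\end{equation}
Approximate $\psi$ in $\cF_D$ and a.e.\ by functions in $C_c^\infty(D)$, and take positive parts, which does not increase the energy. By Fatou's lemma we may thus assume $\psi$ is continuous.

Let $v=u-\psi$. The set $U=\{v>0\}\subset D$ is open and $v^+\in\cF_U$. By (F3), $T(D)-T(U)\le\cE(u-v^+)$. Now $\psi=(u-v^+)+v^-$, and
\[
\cE(u-v^+,v^-)=\int v^--\cE(v^+,v^-)\ge0.
\]
Thus $\cE(u-v^+)\le\cE(\psi)$, and \eqref{sub} gives \eqref{cap}.

\emph{Step 2.} There is a constant $N$ such that
\begin{equation}\label{dynkin}
u\le N(h+h_1)\quad\text{on }H_{\eta/2}.
\end{equation}
Fix $x\in D\cap H_{\eta/2}$ and let $\kappa=\tau_D\wedge\zeta\wedge s_0$, so that $\E^x\kappa=(h+h_1)(x)$. Choose $\chi\in C_c^\infty(H)$ with $0\le\chi\le1=\chi(x)$ and $\|\chi\|_{C^2}\le C$. Dynkin's formula for the process killed at $\zeta$ gives
\[
\P^x(\kappa=\zeta)\le1-\E^x[\chi(X_\kappa);\kappa<\zeta]\le2\|(-\Delta)^{\alpha/2}\chi\|_\infty\,\E^x\kappa .
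\]
Also $\P^x(\kappa=s_0)\le\E^x\kappa/s_0$. By the strong Markov property, $u(x)\le\E^x\kappa+M\,\P^x(\kappa<\tau_D)$. This proves \eqref{dynkin}.

\emph{Step 3.} We show by a De Giorgi iteration that
\begin{equation}\label{harnack}
|\{x\in H_\eta:u>4Nh\}|\le2\Lambda\delta .
\end{equation}
Take a smooth $\chi$ with compact support in $H_{\eta/2}$ and $0\le\chi\le1$, equal to $1$ on a given bounded subset of $H_\eta$. We can arrange $\|\chi\|_{C^2}\le C$ independently of that subset. For $\frac12\le\theta\le1$ put
\[
v_\theta=\theta u-2Nh+M\chi,\qquad \psi_\theta=(v_\theta-M)^+,\qquad \Omega_\theta=\{\psi_\theta>0\}.
\]
Since $\psi_\theta\in H^{\alpha/2}(\R^n)$ and $0\le\psi_\theta\le\min(u,M\chi)$, we have $\psi_\theta\in\cF_{D\cap H}$ and $\Omega_\theta\subset H_{\eta/2}$. By \eqref{forms} and \eqref{heq},
\[
\cE(h,\psi_\theta)=\cE^H(h,\psi_\theta)+\cE(h\circ\sigma,\psi_\theta)\ge-(1+Cs_0\eta^{-\alpha})\int\psi_\theta .
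\]
Here we used $0\le h\le s_0$ and the fact that the supports of $h\circ\sigma$ and $\psi_\theta$ are at least $\eta/2$ apart. It follows that
\[
\cE(\psi_\theta)\le\cE(v_\theta,\psi_\theta)\le C\int\psi_\theta,
\]
and \eqref{nash} gives $\cE(\psi_\theta)\le C|\Omega_\theta|^{1+\alpha/n}$. For $\theta'<\theta$ we have $\psi_\theta>(\theta-\theta')u$ on $\Omega_{\theta'}$. Hence \eqref{cap} yields
\begin{equation}\label{iter}
|\Omega_{\theta'}|\le\Lambda\delta+C(\theta-\theta')^{-2}|\Omega_\theta|^{1+\alpha/n}.
\end{equation}

On $\Omega_1$ we have $2Nh<u$, so $2Nh_1>u$ by \eqref{dynkin}. By \eqref{forms} and \eqref{heq}, $\cE(h_1)\le\cE^H(h_1)\le s_0\eps_*$. So \eqref{cap} gives $|\Omega_1|\le C\eps_*$.

Let $z_j=|\Omega_{1/2+2^{-j-1}}|$ for $j\ge0$, and suppose $|\Omega_{1/2}|>2\Lambda\delta$. Then $z_j\ge|\Omega_{1/2}|>2\Lambda\delta$ for all $j$, and \eqref{iter} implies $z_{j+1}\le C4^jz_j^{1+\alpha/n}$. If $\eps_*$ is small, induction gives $z_j\le4^{-jn/\alpha}z_0\to0$, a contradiction. Thus $|\Omega_{1/2}|\le2\Lambda\delta$. Since $\Omega_{1/2}\supset\{\chi=1,\ u>4Nh\}$, exhausting $H_\eta$ proves \eqref{harnack}.

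\emph{Step 4.} We have $0\le h-h_2\in\cF_D$, and $h_2=0$ off $V$. So $5N(h-h_2)>u$ on $(D\setminus V)\cap H_\eta$, outside the set in \eqref{harnack}. By \eqref{cap} and \eqref{forms},
\[
|(D\setminus V)\cap H_\eta|\le3\Lambda\delta+25N^2\Lambda\,\cE^H(h-h_2).
\]
Write $\mathcal R_s=Q_s^D-Q_s^V\ge0$. By \eqref{heq},
\begin{align*}
\cE^H(h-h_2)&=\cE^H(h,h-h_2)-\cE^H(h,h_2)+\cE^H(h_2,h_2)\\
&=\ip{\one_G-Q^D_{s_0}\one_G}{h-h_2}+\ip{\mathcal R_{s_0}\one_G}{h_2}\\
&\le\int_0^{s_0}\ip{\one_G}{(\mathcal R_s+Q_s^V\mathcal R_{s_0})\one_G}\,ds .
\end{align*}
Since $Q_s^V\mathcal R_{s_0}\le\mathcal R_{s+s_0}$, the lemma follows.
\end{proof}

\section{Almost optimal configurations}\label{almost}

In this section we consider configurations of value $F(D)\ge b>0$. Constants may depend on $b$.

\begin{lemma}\label{conseq}
Condition \eqref{sub} holds with $\delta$ the deficit and $\Lambda\le C$. Moreover
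\[
m:=\sup_{0<s\le t/2}\iint(p_s^B-p_s^{B\cap D})
\]
tends to $0$ as $\gamma+\delta\to0$, uniformly over these configurations.
\end{lemma}

\begin{proof}
Let $0\le\Xi\le1$ be a kernel with $\iint_{B\times B}\Xi\ge b/(2p_t(0))$. Then $\iint\Xi\,(\phi\otimes\phi)\ge c$, because $|B\cap\{\phi<\rho\}|\to0$ as $\rho\to0$. For $V\subset B$, $s\le t/2$ and $r=(t-s)/2$, the Markov property gives $P_t^B-P_t^V\ge P_r^B(P_s^B-P_s^V)P_r^B$. So (F2) implies
\begin{equation}\label{middle}
\iint\Xi\,(p_t^B-p_t^V)\ge c\,\ip\phi{(P_s^B-P_s^V)\phi}.
\end{equation}

Let $U\subset D$ and $U^*=B_R$. Apply \eqref{middle} with $\Xi=\Phi^\sharp$, $V=B_R$ and $s=t/2$. The first eigenvalue of $B_R$ is $\lambda R^{-\alpha}$, so
\[
F^\sharp(B)-F^\sharp(B_R)\ge c\big(e^{-\lambda t/2}-e^{-\lambda R^{-\alpha}t/2}\big)\ge c\,|D\setminus U|.
\]
By \eqref{FU} and \eqref{content}, the left side is at most
\[
\delta+F(D)-F(U)\le\delta+\tfrac2t(T(D)-T(U)).
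\]
This proves \eqref{sub}.

Now let $(B\cup D)^*=B_R$. A path that stays in $B$ and leaves $B\cap D$ stays in $B\cup D$ and leaves $D$. Using \eqref{FU}, \eqref{content} and $T(B_R)=R^{n+\alpha}T(B)$, we get
\[
F(B)-F(B\cap D)\le F(B\cup D)-F(D)\le F^\sharp(B_R)-F^\sharp(B)+\delta\le C\gamma+\delta .
\]
Since $\iint_{B\times B}\Phi\ge b/p_t(0)-2|B|\gamma$, for small $\gamma$ we may apply \eqref{middle} with $\Xi=\Phi$ and $V=B\cap D$. For every $\rho>0$ this gives
\[
m\le2|B\cap\{\phi<\rho\}|+C\rho^{-2}(\gamma+\delta).\qedhere
\]
\end{proof}

\begin{lemma}\label{good}
Let $\eta,\beta>0$. There are $\eps,c,C>0$ with the following property. If $\gamma+\delta\le\eps$ and $0\in\overline H$, then there are $G\subset B\cap H$ and $s_1,s_2\in(0,t/5)$ such that:
\begin{enumerate}
\item[(i)] $|(B\cap H)\setminus G|\le\beta$;
\item[(ii)] $q_s^D\ge c$ a.e.\ on $G\times G$, for each $s\in[t/5,t/2]$;
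\item[(iii)] $\ip{\one_G}{R_i\one_G}\ge ca_i-C\delta$ for $i=1,2$, where
\[
R_1=Q^D_{s_1}-Q_{s_1}^{D\cap\sigma D},\qquad R_2=Q^{\sigma D}_{s_2}-Q_{s_2}^{D\cap\sigma D}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\Lambda$ from Lemma \ref{conseq} and then $\eps_*$ from Lemma \ref{hitting}. We may assume $\beta,\eps\le\eps_*/2$. Let $G_0$ be the set of points of $B\cap H$ at distance at least $\rho$ from its boundary. Choose $\rho=\rho(n,\beta)$ so that $|(B\cap H)\setminus G_0|\le\beta/2$. By \eqref{qlow} and (F2), $q_s^B\ge2c_1>0$ on $G_0\times G_0$ for $s\in[t/5,t/2]$.

Put $\Theta_s=Q_s^B-Q_s^{B\cap D}$, so that $\ip1{\Theta_s1}\le m$ for $s\le t/2$. Let $r=t/15$ and $s\in[t/5,t/2]$. Splitting $[0,s]$ into three intervals gives
\[
\Theta_s\le\Theta_rQ^B_{s-r}+Q_r^B\Theta_{s-2r}Q_r^B+Q^B_{s-r}\Theta_r .
\]
So the kernel of $\Theta_s$ is at most $C(\Theta_r1(x)+m+\Theta_r1(y))$. Define $G=\{x\in G_0:\Theta_r1(x)\le\sqrt m\}$. Then $|G_0\setminus G|\le\sqrt m$, and
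\[
q_s^D\ge q_s^{B\cap D}\ge2c_1-C(m+\sqrt m)\quad\text{on }G\times G.
\]
For small $\eps$, Lemma \ref{conseq} gives (i) and (ii).

Both $D$ and $\sigma D$ satisfy \eqref{sub}. Since $\sigma B\cap H\subset B\cap H$, both $(D\cap H)\setminus G$ and $(\sigma D\cap H)\setminus G$ have measure at most $\gamma+\beta\le\eps_*$. Apply Lemma \ref{hitting} to $D$ and to $\sigma D$, with $V=D\cap\sigma D$. Choosing $s_i$ where the integrand is at least its mean gives (iii).
\end{proof}

\begin{proposition}\label{core}
Every configuration of value at least $b$ satisfies $\delta\ge cA(D)^2$.
\end{proposition}

\begin{proof}
\emph{Small asymmetry.} Suppose $0<A(D)\le\eps_1$, with $\eps_1$ a small constant. Translate the configuration and choose $H$ and $\eta$ as in Lemma \ref{plane}. Then $\frac12|B|A(D)\le\gamma\le C\eps_1$. We may assume $\delta\le c'\gamma$ for a small constant $c'$, since otherwise there is nothing to prove. Apply Lemma \ref{good} with $\beta=b/(16|B|p_{t_0}(0))$. Then $\ip{\one_G}{R_i\one_G}\ge c\gamma$ for $i=1,2$.

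Let $r=(t-s_1-s_2)/3\in[t/5,t/3]$. Paths counted by $R_1$ stay in $D$ and leave $\sigma D$. Those counted by $R_2$ stay in $\sigma D$ and leave $D$. The Markov property and (ii) therefore give
\[
\Gamma\ \ge\ Q_r^DR_1Q_r^DR_2Q_r^D\ \ge\ c\,\ip{\one_G}{R_1\one_G}\ip{\one_G}{R_2\one_G}\,\one_G\otimes\one_G\ \ge\ c\gamma^2\,\one_G\otimes\one_G .
\]
Up to a null set, $B\subset(B\cap H)\cup\sigma(B\cap H)$. Hence $|D\setminus(G\cup\sigma G)|\le\gamma+2\beta$, and
\[
\iint_{G\times G}\overline\Phi=\iint_{(G\cup\sigma G)^2}\Phi\ge\frac b{p_t(0)}-2|B|(\gamma+2\beta)\ge c.
\]
Lemma \ref{gain} now gives $\delta\ge c\gamma^2\ge cA(D)^2$.

\emph{Large asymmetry.} Suppose $A(D)>\eps_1$. Finitely many polarizations bring $\one_D$ arbitrarily close to $\one_B$ in $L^1$ \cite{BS,VS}. So there are an iterated polarization $D'$ of $D$ (possibly $D$ itself) and a half-space $H(e,d_0)$ with
\[
A(D')>\eps_1\ge A\big((D')^{H(e,d_0)}\big).
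\]
The indicator of $(D')^{H(e,d)}$ is continuous in $d$ as an element of $L^1$, and it tends to $\one_{D'}$ as $d\to\infty$. For some $d$, therefore, the asymmetry equals $\eps_1$. By Lemma \ref{gain}, the corresponding polarized configuration has value at least $b$ and deficit at most $\delta$. The first case gives $\delta\ge c\eps_1^2$, which suffices because $A(D)\le2$.
\end{proof}

\section{Proofs of the main results}

The interval $[t_0,t_1]$ is arbitrary, so we may prove each statement at time $2t$ or $3t$.

\begin{proof}[Proof of Theorem \ref{main}(c)]
We may assume $Z_D(2t)\ge\frac12Z_B(2t)$. For the configuration of type (II), $Z_D(2t)=p_t(0)F(D)$ and $Z_B(2t)=p_t(0)F^\sharp(B)$. Apply Proposition \ref{core}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Normalize $\|f\|_1=\|g\|_1=1$. Then $\int_{B_{1/2}}f^*\ge2^{-n}$, and likewise for $g$. So (F2) gives $c\le\ip{f^*}{P_{3t}^Bg^*}\le C$. We may assume $\ip f{P^D_{3t}g}\ge\frac12\ip{f^*}{P^B_{3t}g^*}$.

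Apply Proposition \ref{core} to the type (I) configuration built from $P_t^Df/p_t(0)$ and $P_t^Dg/p_t(0)$. Then use \eqref{conc} twice:
\[
\ip f{P_{3t}^Dg}+cA(D)^2\le\ip{(P_t^Df)^*}{P_t^B(P_t^Dg)^*}\le\ip{P_{2t}^Bf^*}{(P_t^Dg)^*}\le\ip{f^*}{P_{3t}^Bg^*}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $\nu\ge0$ be defined by $\nu^2=\P^0(\tau_B>2t)-\P^x(\tau_D>2t)$. We must show $|D\triangle(x+B)|\le C\nu$. We may assume that $\nu$ is small, and in particular that $\P^x(\tau_D>2t)\ge c$.

Consider the type (I) configuration with $f=p_t^D(x,\cdot)/p_t(0)$ and $g=\one_D$. Its value is $\P^x(\tau_D>2t)/p_t(0)\ge c$. By \eqref{conc}, its deficit satisfies $\delta\le\nu^2/p_t(0)$. By Proposition \ref{core}, after translating $D$ and $x$ together we have $\gamma\le C\nu$. It remains to prove $|x|\le C\nu$.

\emph{Step 1: $|x|\le1-\rho$ for a constant $\rho>0$.} Suppose $|x|>1-\rho$. Observe the path at the times $2tj/N$ and project onto the direction of $x$. This gives
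\[
\P^x(\tau_D>2t)\le\P^0\big(X^{(1)}_{2tj/N}<\rho\text{ for }1\le j\le N\big)+Np_{2t/N}(0)\,\gamma ,
\]
where $X^{(1)}$ is the first coordinate. By Sparre Andersen's theorem for symmetric random walks, the first term tends to $\binom{2N}N4^{-N}$ as $\rho\to0$, uniformly in $t$ by scaling. Choosing $N$ large, then $\rho$ small, then $\nu$ small gives a contradiction.

\emph{Step 2.} Let $(B\cup D)^*=B_R$. The function $s\mapsto\P^0(\tau_B>s)$ is smooth on $(0,\infty)$ by the spectral theorem. So (F1) and scaling give
\begin{equation}\label{lost}
\begin{split}
\P^x(\tau_D\le2t<\tau_B)&\le\P^x(\tau_{B\cup D}>2t)-\P^x(\tau_D>2t)\\
&\le\P^0(\tau_B>2tR^{-\alpha})-\P^0(\tau_B>2t)+\nu^2\le C\nu .
\end{split}
\end{equation}

\emph{Step 3.} Assume $x\neq0$ and write $x=2de$ with $|e|=1$ and $0<d<\frac12$. Let $H=H(e,d)$, so that $\sigma x=0$. Let $K$ be the ball of radius $\frac18$ about $(d-\frac14)e$. It lies in $\sigma B\cap H\subset B\cap H$, at distance at least $\frac18$ from the boundary of $\sigma B\cap H$. Take $G$ from Lemma \ref{good} with $\eta=\frac14$ and $\beta=|K|/2$.

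We claim that $\mathsf k_s^{\sigma B\cap H}(0,y)\ge cd$ for $y\in K$ and $s$ in a compact subset of $(0,\infty)$. By Step 1, $B_\rho\subset\sigma B$. If $d\ge\rho/4$, the claim is the interior bound in (F2). Otherwise the ball of radius $\rho/4$ about $(d-\rho/4)e$ lies in $\sigma B\cap H$ and contains $0$ at distance $d$ from its boundary. By (F2) for $\alpha=2$, with probability at least $cd$ Brownian motion from $0$ stays in this ball until time $s/2$ and ends in the concentric ball of half the radius. The interior bound then proves the claim.

By \eqref{qlow}, $Q_t^{\sigma B}\one_{K\cap G}(0)\ge cd$. From any point of $K$, the process stays in $\sigma B$ for time $t$ with probability at least $c$. Hence, reflecting and using \eqref{lost},
\[
\P^0(\tau_{\sigma D}\le t<\tau_{\sigma B},\ X_t\in K)\le C\,\P^0(\tau_{\sigma D}\le2t<\tau_{\sigma B})\le C\nu .
\]
Together with Lemma \ref{good}(iii) and \eqref{elem}, this gives
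\begin{equation}\label{two}
Q_t^{\sigma D}\one_G(0)\ge cd-C\nu,\qquad \ip{\one_G}{R_1\one_G}\ge cd-C\nu .
\end{equation}
Let $r=(t-s_1)/2$. By (F1), \eqref{gainpt} at time $2t$, the Markov property and Lemma \ref{good}(ii),
\begin{align*}
\nu^2&\ge\P^0(\tau_{D^H}>2t)-\P^x(\tau_D>2t)\\
&\ge Q_t^{\sigma D}Q_r^DR_1Q_r^D1(0)\ge c\,Q_t^{\sigma D}\one_G(0)\,\ip{\one_G}{R_1\one_G}.
\end{align*}
By \eqref{two}, either $d\le C\nu$ or $\nu^2\ge cd^2$. In both cases $|x|\le C\nu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We have $u_{D,q}=\int_0^\infty qt^{q-1}P_t^D1\,dt$. Using (a) for $t\in[1,2]$ and \eqref{classical} for the other times gives \eqref{pt}.

Let $0\le f\in L^1(D)$. Then $\ip{f^*}{P_t^B1}\ge c\|f\|_1$ for $t\in[1,2]$, and $\ip{f^*}{u_{B,q}}\le C\|f\|_1$. Integrating (b) in the same way gives
\[
\ip f{u_{D,q}}\le\ip{f^*}{u_{B,q}}-cA(D)^2\|f\|_1\le\big(1-c'A(D)^2\big)\ip{f^*}{u_{B,q}}.
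\]
H\"older's inequality and duality give \eqref{Lp}.

Let $\nu^2$ be the left side of \eqref{newkim}. By \eqref{pt}, $A(D)\le C\nu$. If $u_{D,q}(y)>u_{D,q}(x)$, then \eqref{pt} at $x$ and at $y$ gives $|(x+B)\triangle(y+B)|\le C\nu$. For small $\nu$ this forces $|x-y|\le C\nu$, so the level set has measure at most $C\nu^n$. For other $\nu$ this bound is trivial.
\end{proof}

\section{Optimality of the exponent}\label{sharp}

Let $n\ge2$, $M=\operatorname{diag}(e^\eps,e^{-\eps},1,\dots,1)$ and $D=MB$. Then $|D|=|B|$ and $A(D)\ge c\eps$ for small $\eps>0$. Let $\kappa$ be the mean of $|M^{-1}\theta|^\alpha$ over the unit sphere. It is smooth and even in $\eps$, so $\kappa=1+O(\eps^2)$.

The change of variables by $M$ turns $(-\Delta)^{\alpha/2}$ in $D$ into the operator in $B$ with symbol $|M^{-1}\xi|^\alpha$. This symbol equals $\int_{S^{n-1}}|\theta\cdot\xi|^\alpha\mu_\eps(d\theta)$ for a finite measure $\mu_\eps$. Averaging over $|\xi|=1$ shows that the mass of $\mu_\eps$ is $\kappa$ times that of $\mu_0$. By the one-dimensional formula of Getoor \cite{Ge}, the operator with symbol $|\theta\cdot\xi|^\alpha$ maps $(1-|x|^2)_+^{\alpha/2}$ to a constant in $B$, the same for all $\theta$. Hence $u_D(Mx)=u_B(x)/\kappa$, and
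\[
\|u_D\|_p=\big(1-O(\eps^2)\big)\|u_B\|_p\qquad(1\le p\le\infty).
\]
So the exponent $2$ cannot be lowered in Corollary \ref{cor} for $q=1$. It cannot be lowered in Theorem \ref{main}(a) or (b) either, since these imply \eqref{pt} and \eqref{Lp} with the same exponent.

For (c), let $\phi_k$ be an orthonormal basis of eigenfunctions of $B$, with eigenvalues $\lambda_k$. For each orthogonal matrix $O$, the functions $\phi_k\circ OM^{-1}$ form an orthonormal basis of $L^2(D)$. Jensen's inequality for spectral measures gives
\[
Z_D(t)\ge\sum_k\exp\big(-t\,\cE(\phi_k\circ OM^{-1})\big).
\]
The mean of $\cE(\phi_k\circ OM^{-1})$ over $O$ is $\kappa\lambda_k$. Averaging and using Jensen's inequality again, we get $Z_D(t)\ge Z_B(\kappa t)=Z_B(t)-O(\eps^2)$.

\end{document}
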